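\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\mr}[1]{\mathrm{#1}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Tate}{\mathrm{Tate}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Slope classicality via the Fredholm alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove slope classicality for modular curves, in both cohomological degrees and at every level, by an elementary argument. Instead of showing that $U_p-\lambda$ is injective on overconvergent forms modulo classical forms, we show that it has dense image, which suffices by the Fredholm alternative. On a dense subspace a geometric series inverts $U_p-\lambda$, and its convergence can be checked at points of good ordinary reduction. No analytic continuation, gluing lemma, de Rham cohomology or infinite level is needed.
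\end{abstract}

\maketitle

\section{Introduction and reduction to a density statement}

Let $p$ be any prime, let $n\geq 1$, and let $K^p\leq \GL_2(\mbb{A}_f^{(p)})$ be a sufficiently small compact open subgroup. We write $X=X_1(p^n)$ for the compactified modular curve of tame level $K^p$, regarded as an adic space over $\mbb{C}_p$, with $|p|=1/p$. Away from the cusps it classifies pairs $(E,P)$, where $E$ is an elliptic curve with a level $K^p$ structure (omitted from the notation) and $P\in E$ has order $p^n$. Let $X_e$ be the closure of the locus where $E$ is ordinary and $P$ generates the canonical subgroup of order $p^n$, and put $X_w=X\setminus X_e$.

The sections on $X_e$ of the $k$th power of the modular sheaf $\omega$ are the overconvergent modular forms of weight $k$. The decomposition $X=X_e\sqcup X_w$ gives an exact sequence
\begin{equation}\label{eq.seq}
0\to H^0(X,\omega^k)\to H^0(X_e,\omega^k)\to H^1_c(X_w,\omega^k)\to H^1(X,\omega^k)\to 0,
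\end{equation}
on which the Hecke correspondence at $p$ induces an operator $U_p$. We normalize it as in \cite{BP1,Howe}; the formula is (\ref{eq.Up}) below. A superscript $<s$ denotes the sum of the generalized eigenspaces of $U_p$ for the eigenvalues $\lambda$ with $|\lambda|>p^{-s}$. We prove the following statement, which is \cite[Theorem 1]{Howe}.

\begin{theorem}[Slope classicality]\label{thm.main}
For every integer $t\neq 0$, the maps in \textup{(\ref{eq.seq})} restrict to isomorphisms
\begin{align*}
H^0(X,\omega^{1+t})^{<|t|}&\xrightarrow{\ \sim\ } H^0(X_e,\omega^{1+t})^{<|t|},\\
H^1_c(X_w,\omega^{1+t})^{<|t|}&\xrightarrow{\ \sim\ } H^1(X,\omega^{1+t})^{<|t|}.
\end{align*}
\end{theorem}

The first isomorphism is due to Coleman \cite{Col1,Col2}, who used de Rham cohomology. Kassaei \cite{Kas} reproved it by combining Buzzard's analytic continuation \cite{Buz}, norm estimates for canonical subgroups of supersingular curves, and a gluing lemma resting on a theorem of Bartenwerfer. The second isomorphism is due to Boxer and Pilloni, who obtain both from slope bounds on cohomology with supports. They treat level $\Gamma_0(p)$ in \cite{BP1}, and general level in \cite{BP2} using the Hodge--Tate period map. Howe \cite{Howe} observed that both isomorphisms are governed by the quotient of overconvergent forms by classical forms, and bounded its slopes by embedding it in completed cohomology, using \cite{Howe2} or \cite{Pan}.

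We work with the same quotient, and our one estimate in positive weight is a version of Kassaei's estimate on the ordinary locus. What we add is a way to make that estimate sufficient. An eigenvector is given only near $X_e$, and much of the work in \cite{Kas} goes into carrying it across the supersingular locus and gluing on the other side. We prove surjectivity of $U_p-\lambda$ instead. For this it is enough to solve $(U_p-\lambda)x=f$ for a dense set of $f$, and we are free to choose forms $f$ that are defined on the whole good reduction locus from the start.

Put $k=1+t$. In \S\ref{s.nbhd} we define affinoid neighborhoods $V_r$ of $X_e$, for $r\in p^{\mbb{Q}}$ with $r>\rho:=p^{-12}$, such that
\begin{equation}\label{eq.colim}
H^0(X_e,\omega^k)=\varinjlim_{r\to\rho^+}H^0(V_r,\omega^k).
\end{equation}
For $\rho<r<1$ the operator $U_p$ acts compactly on the Banach space $H^0(V_r,\omega^k)$. This is standard, and Lemma \ref{lem.compact} gives a short proof. The classical forms make up a finite-dimensional subspace, so
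\[ Q_r:=H^0(V_r,\omega^k)/H^0(X,\omega^k) \]
is again a Banach space.

\begin{lemma}\label{lem.dense}
If $t\neq 0$, $|\lambda|>p^{-|t|}$ and $\rho<r<1$, then $U_p-\lambda\colon Q_r\to Q_r$ has dense image.
\end{lemma}

We will use two facts about Banach spaces over $\mbb{C}_p$.
\begin{itemize}
\item[(A)] If a continuous linear map $\phi\colon B\to B'$ has finite-dimensional cokernel, then $\phi(B)$ is closed and $B/\ker\phi\to\phi(B)$ is a homeomorphism. (Apply the open mapping theorem to $B\oplus F\to B'$, with $F$ a complement to $\phi(B)$.)
\item[(B)] If $U$ is a compact operator, that is, a norm limit of continuous operators of finite rank, and $\lambda\neq0$, then the kernel and cokernel of $U-\lambda$ have the same finite dimension. (This is the Fredholm alternative; see \cite[\S7]{Serre}.)
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm.main}, given Lemma \ref{lem.dense}]
Let $|\lambda|>p^{-|t|}$ and $\rho<r<1$. By (B), $U_p-\lambda$ has finite-dimensional kernel and cokernel of equal dimension on $H^0(V_r,\omega^k)$. The same then holds on $Q_r$, because $H^0(X,\omega^k)$ is finite-dimensional. The image of $U_p-\lambda$ on $Q_r$ is closed by (A) and dense by Lemma \ref{lem.dense}. So $U_p-\lambda$ is surjective on $Q_r$, and therefore bijective. By (\ref{eq.colim}), it is bijective on $Q:=H^0(X_e,\omega^k)/H^0(X,\omega^k)$.

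Now let $R$ be a monic polynomial whose roots all satisfy $|\lambda|>p^{-|t|}$. Then $R(U_p)$ is bijective on $Q$. By (\ref{eq.seq}), $Q$ is both the cokernel of the injection $H^0(X,\omega^k)\to H^0(X_e,\omega^k)$ and the kernel of the surjection $H^1_c(X_w,\omega^k)\to H^1(X,\omega^k)$. The snake lemma shows that each of these two maps induces an isomorphism on the kernels of $R(U_p)$. The union of these kernels over all $R$ is the part of slope $<|t|$.
\end{proof}

The next section recalls some classical facts about $p$-isogenies and $U_p$, and then proves Lemma \ref{lem.dense}.

\section{Neighborhoods and proof of Lemma \ref{lem.dense}}

\subsection{Conventions}\label{s.conv}
Points take values in complete algebraically closed rank one extensions of $\mbb{C}_p$. An elliptic curve $E$ over such a field either has good reduction or is a Tate curve $\Tate(q)=\mbb{G}_m/q^{\mbb{Z}}$. We norm its invariant differentials so that a generator on the semistable model, such as $dz/z$ on $\Tate(q)$, has norm $1$. This is the norm given by the usual integral model of $\omega$. For an affinoid open $V\subset X$, which is reduced, the resulting supremum norm $\|\cdot\|_V$ defines the Banach topology of $H^0(V,\omega^k)$.

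We call $E$ \emph{ordinary} if it is a Tate curve or has good ordinary reduction. In that case let $E^\circ\subset E[p^\infty]$ be the group of torsion points of the formal group, and put $E^{\et}=E[p^\infty]/E^\circ$. Both groups are isomorphic to $\mbb{Q}_p/\mbb{Z}_p$. A point or subgroup is \emph{canonical} if it lies in $E^\circ$. For a finite subgroup $L\subset E[p^\infty]$, the isogeny $\psi_L\colon E\to E/L$ maps $E^\circ$ onto $(E/L)^\circ$, so
\begin{equation}\label{eq.et}
(E/L)^{\et}=E^{\et}/(\text{image of }L).
\end{equation}

Suppose that $E$ has good reduction and $L$ has order $p$. Pullback of differentials has norm $|\psi_L^*|\leq1$, with equality exactly when the reduction of $\psi_L$ is separable. The norms for $\psi_L$ and for its dual have product $1/p$. Hence
\begin{equation}\label{eq.norms}
\begin{cases}
|\psi_L^*|=1/p & \text{if $E$ is ordinary and $L$ is canonical,}\\
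1/p<|\psi_L^*|<1 & \text{if $E$ has supersingular reduction,}\\
|\psi_L^*|=1 & \text{if $E$ is ordinary and $L$ is not canonical.}
\end{cases}
\end{equation}

\subsection{The neighborhoods $V_r$}\label{s.nbhd}
Let $\Delta$ be the discriminant, a modular form of weight $12$. For $L\subset E$ of order $p$, put
\[ \delta(E,L)=\psi_L^*\Delta(E/L)\big/\Delta(E). \]
If $E$ has good reduction, then $|\delta(E,L)|=|\psi_L^*|^{12}$. If $E=\Tate(q)$ and $L=\mu_p$, then $\delta=p^{12}\Delta(q^p)/\Delta(q)$ has absolute value $\rho|q|^{p-1}<\rho$. For the other subgroups of $\Tate(q)$, $\delta=\Delta(q^{1/p})/\Delta(q)$ has absolute value $|q|^{1/p-1}>1$.

Consider the modular unit
\[ u(E,P)=\delta(E',H),\qquad\text{where } E'=E/\langle pP\rangle \text{ and } H=\langle P\rangle/\langle pP\rangle. \]
By the Tate curve formulas it has a zero or a pole at every cusp. It is therefore non-constant on each component of $X$, and defines a finite flat map $u\colon X\to\mbb{P}^1$. For $r\in p^{\mbb{Q}}$ we obtain affinoids
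\[ V_r=\{|u|\leq r\},\qquad W=\{|u|\geq1\},\qquad Z=\{|u|=1\}. \]
If $E$ is ordinary, (\ref{eq.et}) shows that $H$ is canonical exactly when the image $\overline{P}\in E^{\et}$ lies in $\langle p\overline{P}\rangle$, that is, when $P$ is canonical. The values of $|\delta|$ thus give the following description.
\begin{itemize}
\item $V_\rho$ is the locus where $E$ is ordinary and $P$ is canonical.
\item $X^{\ord}:=V_\rho\sqcup W$ is the whole ordinary locus.
\item $V_1$ is the union of $V_\rho$ and the good reduction locus.
\item $V_1\cap X^{\ord}=V_\rho\sqcup Z$, and all points of $Z$ have good ordinary reduction.
\end{itemize}
In particular $X_e=\overline{V_\rho}=\bigcap_{r>\rho}V_r$. Since the $V_r$ are quasi-compact opens, this gives (\ref{eq.colim}).

The algebraic vector bundle $u_*\omega^k$ is free over $\mbb{A}^1$. A choice of basis identifies $H^0(V_r,\omega^k)$, for all $r$ at once, with the space of $(\deg u)$-tuples of power series converging on the closed disc of radius $r$. Truncating power series shows:
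\begin{equation}\label{eq.res}
\text{for $r'<r$, the map $H^0(V_r,\omega^k)\to H^0(V_{r'},\omega^k)$ is compact with dense image.}
\end{equation}

\subsection{The operator $U_p$}
The Hecke correspondence is the compactified moduli curve of triples $(E,P,L)$, with $L$ of order $p$ and $L\cap\langle P\rangle=0$. Its two finite flat projections to $X$ are $p_1(E,P,L)=(E,P)$ and $p_2(E,P,L)=(E/L,\psi_LP)$. On sections of $\omega^k$,
\begin{equation}\label{eq.Up}
(U_pf)(E,P)=p^{-\min(1,k)}\sum_{L\cap\langle P\rangle=0}\psi_L^*f(E/L,\psi_LP).
\end{equation}
Call an affinoid open $V$ \emph{stable} if $p_2(p_1^{-1}V)\subset V$; this can be tested on non-cuspidal points. On sections over stable affinoids, $U_p$ acts continuously and commutes with restriction. Isogenies preserve the type of reduction and send canonical points to canonical points. So $V_\rho$, $X^{\ord}$, $V_1$ and $V_\rho\sqcup Z$ are stable.

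\begin{lemma}\label{lem.compact}
For $\rho<r<1$, the affinoid $V_r$ is stable and $U_p$ is compact on $H^0(V_r,\omega^k)$.
\end{lemma}

\begin{proof}
We claim that $|u\circ p_2|<r$ at every point of the affinoid $p_1^{-1}V_r$. The maximum modulus principle then gives $p_2(p_1^{-1}V_r)\subset V_{r'}$ for some $r'<r$, so that $U_p$ factors through the compact map (\ref{eq.res}).

The claim holds over $V_\rho$, which is stable. Any other point $(E,P,L)$ of $p_1^{-1}V_r$ is supersingular. Let $(E',H)$ be as in the definition of $u$, and let $L'\neq H$ be the image of $L$ in $E'$. The product of $\delta$ over all $p+1$ subgroups of order $p$ is a unit on the affine $j$-line, hence a constant. Evaluating at an ordinary curve shows that this constant has absolute value $\rho$. Since $E'[p]/L'$ is the kernel of the dual of $\psi_{L'}$, we get
\[ |u(E/L,\psi_LP)|=|\delta(E'/L',E'[p]/L')|=\frac{\rho}{|\delta(E',L')|}=\prod_{L''\neq L'}|\delta(E',L'')|. \]
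The product has $p\geq2$ factors. All are less than $1$ by (\ref{eq.norms}), and one of them is $|\delta(E',H)|=|u(E,P)|\leq r$. This proves the claim.
\end{proof}

\subsection{Proof of Lemma \ref{lem.dense} and final remarks}

\begin{proof}[Proof of Lemma \ref{lem.dense}]
\emph{The case $t>0$.} By (\ref{eq.res}), the $U_p$-equivariant map $Q_1\to Q_r$ has dense image. So it suffices to show that $U_p-\lambda$ is surjective on $Q_1$.

The Mayer--Vietoris map of the covering $X=V_1\cup X^{\ord}$ is
\[ H^0(V_1,\omega^k)\oplus H^0(X^{\ord},\omega^k)\to H^0(V_\rho\sqcup Z,\omega^k),\qquad (f,g)\mapsto f-g. \]
Its kernel is $H^0(X,\omega^k)$, and its cokernel embeds in the finite-dimensional space $H^1(X,\omega^k)$. By (A), there is a constant $c$ such that, for all $(f,g)$, the class $[f]\in Q_1$ satisfies
\begin{equation}\label{eq.MV}
\|[f]\|_{Q_1}\leq c\,\|f-g\|_{V_\rho\sqcup Z}.
\end{equation}

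Fix $f\in H^0(V_1,\omega^k)$. Let $g$ be the section on $X^{\ord}=V_\rho\sqcup W$ that equals $f$ on $V_\rho$ and $0$ on $W$, and put $h=f-g$ on $V_\rho\sqcup Z$. Then $h$ vanishes on the stable affinoid $V_\rho$, and hence so does $U_p^mh$ for every $m\geq0$. At a point $(E,P)$ of $Z$,
\[ (U_p^mh)(E,P)=p^{-m}\sum_{\psi}\psi^*h(E_m,\psi P), \]
where $\psi\colon E\to E_m$ runs over the chains of $m$ isogenies of the kind occurring in (\ref{eq.Up}). By (\ref{eq.et}), a chain with $a$ non-canonical kernels induces a map $E^{\et}\to E_m^{\et}$ whose kernel has order $p^a$, and so is $E^{\et}[p^a]$. If $a\geq n$, then $\psi P$ is canonical, so $(E_m,\psi P)\in V_\rho$ and the term is zero. If $a<n$, then (\ref{eq.norms}) shows that $\psi^*$ has norm $p^{-k(m-a)}\leq p^{-k(m-n)}$ on $\omega^k$. Applying (\ref{eq.MV}) to the pair $(U_p^mf,U_p^mg)$, we find
\[ \|U_p^m[f]\|_{Q_1}\leq c\,\|U_p^mh\|_Z\leq c\,p^{m}p^{-k(m-n)}\|h\|_Z=c\,p^{kn}\|h\|_Z\cdot p^{-tm}. \]
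Since $|\lambda|>p^{-t}$, the series $x=-\sum_{m\geq0}\lambda^{-m-1}U_p^m[f]$ converges in $Q_1$. Its sum satisfies $(U_p-\lambda)x=[f]$.

\medskip
\emph{The case $t<0$.} By (B) and Lemma \ref{lem.compact}, it suffices to show that $U_p-\lambda$ is injective on $H^0(V_r,\omega^k)$, since it is then surjective on this space and on its quotient $Q_r$. This is the usual $q$-expansion argument. Suppose that $U_pf=\lambda f$.

Choose $N$ prime to $p$ such that the level $K^p$ structures are determined by $N$-torsion points. Let $\alpha$ run over the level structures on $\Tate(q^N)$ with $P\in\mu_{p^n}$, and write
\[ f(\Tate(q^N),\alpha)=\sum_{j\geq0}a_j(\alpha)q^j\,(dz/z)^k. \]
These series are bounded by $\|f\|_{V_\rho}$ on $|q|<1$, so $b:=\sup_{j,\alpha}|a_j(\alpha)|$ is finite. The isogenies in (\ref{eq.Up}) are the maps $\Tate(q^N)\to\Tate(s^N)$, $z\mapsto z$, for the $p$ roots $s$ of $s^p=q$. They preserve $dz/z$. They carry $\alpha$ to the level structure $\alpha'$ obtained by substituting $s^p$ for $q$, which has the same expression in $s$ for each root. Summing over $s$ gives
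\[ \lambda a_j(\alpha)=p^{1-k}a_{pj}(\alpha')=p^{|t|}a_{pj}(\alpha'). \]
Thus $|\lambda|b\leq p^{-|t|}b$, which forces $b=0$. So $f$ vanishes near every cusp of $V_r$. Each connected component of the smooth curve $V_r$ is finite flat over the disc of radius $r$, so it contains a zero of $u$, which is a cusp. Hence $f=0$.
\end{proof}

\begin{remark}
For $n=1$ only one chain contributes to $U_p^mh$, namely the quotient by the canonical subgroup of order $p^m$. Its contribution is, up to a power of the eigenvalue, the error term estimated in the introduction of \cite{Kas}, and related estimates underlie \cite{BP1}. The inequality (\ref{eq.MV}) takes the place of Kassaei's gluing lemma. The open mapping theorem is enough here because the covering $X=V_1\cup X^{\ord}$ does not change with $m$. Passing from level $p$ to level $p^n$ affects only the constants.
\end{remark}

\begin{remark}
The motion of supersingular points under $U_p$ enters only through Lemma \ref{lem.compact}. Compactness of $U_p$ goes back to Dwork and Katz \cite{Katz}, and the ingredients of the proof above are also known. On the good reduction locus, $v_p(\delta(E,L))/12$ is the degree of $L$ in the sense of Fargues, whose growth under $U_p$ is used by Pilloni in \cite{Pil}. The map $(E,P)\mapsto(E',H)$ defines neighborhoods at level $p^n$ in \cite[\S3.2]{Kas}, and $\Delta(q^p)/\Delta(q)$ is a familiar coordinate in explicit computations such as \cite{BC}.
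\end{remark}

\end{document}
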